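\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bQ}{\mathbf{Q}}

\title{Random nonarchimedean semidefinite programs have a sharp feasibility threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

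\begin{document}
\begin{abstract}
Allamigeon, Gaubert and Skomra observed experimentally that random semidefinite programs over Puiseux series, with a Metzler sign pattern, pass abruptly from infeasibility to feasibility. We prove that this phase transition occurs, and we find its location and its shape. For matrices of order $m$, the critical number of variables is $cm^2$, where $c\in(\pi/8,1/2)$ is determined by a distributional eigenproblem. The transition has width $m^{3/2}$ and a Gaussian profile. We also prove a central limit theorem for the value of the associated stochastic game, and for that of a deterministic mean payoff game on a complete bipartite graph. For Gumbel data we compute the law of the value exactly. The proofs use tropical convexity to replace each random inequality by one that involves a single exponential variable.
\end{abstract}
\maketitle

\section{Introduction}
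\subsection{The problems and the main results}
Let $\K$ be the real closed field of generalized Puiseux series in a large parameter $\bt$. The valuation of a series is its leading exponent. We write $[n]=\{1,\dots,n\}$. Throughout, the variables $A_{ik}$ and $B_{Ik}$ are independent and have a common law without atoms.

\begin{problem}[When is a random nonarchimedean semidefinite program feasible?]\label{pb-sdp}
Define symmetric $m\times m$ matrices $\bQ^{(1)},\dots,\bQ^{(n)}$ by
\[
\bQ^{(k)}_{ii}=\bt^{1-A_{ik}},\qquad \bQ^{(k)}_{ij}=-\bt^{1-B_{\{i,j\}k}}\quad(i\neq j).
\]
What is the probability $p(m,n)$ that $\bQ(\bx):=\sum_k\bx_k\bQ^{(k)}$ is positive semidefinite for some nonzero $\bx\in\K_{\geq0}^n$?
\end{problem}

\begin{problem}[What is the value of a random mean payoff game?]\label{pb-game}
Fix $r\in\{1,2\}$. In a state $k\in[n]$, Player Min selects a subset $I\subset[m]$ of cardinality $r$ and pays $B_{Ik}$ to Player Max. An element $i\in I$ is drawn uniformly. Player Max then selects the next state $l\in[n]$ and pays $A_{il}$ to Player Min. Both players know all the payments. What is the law of the value $\chi$ of this game, that is, of the mean gain per turn of Player Max under optimal play?
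\end{problem}

When the common law is uniform on $[0,1]$, Problem~\ref{pb-sdp} is the model on which Allamigeon, Gaubert and Skomra tested their feasibility algorithm. They reported that the instances are nearly all feasible or nearly all infeasible, except in a thin region of the parameters $(n,m)$, see~\cite[Figure~5]{AGS18}. To our knowledge, the existence of this transition has not been proved, and its location has not been determined. We settle both questions under the following assumption, which holds for the uniform law on $[0,1]$ and for the standard exponential law.

\begin{assump}\label{as}
The common law is carried by $[0,\infty)$, and $\PP(A_{11}\leq t)=t+O(t^2)$ as $t\downarrow0$.
\end{assump}

\begin{theorem}\label{th-main}
There are absolute constants $c\in(\pi/8,1/2)$ and $\kappa>0$ such that, under Assumption~\ref{as},
\[
\lim_{m\to\infty}\ \sup_{n\geq1}\ \Bigl|\,p(m,n)-\Phi\Bigl(\frac{n-cm^2}{\kappa\, m^{3/2}}\Bigr)\Bigr|=0,
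\]
where $\Phi$ is the standard normal distribution function. Moreover $c=1/(2\rho)$, where $\rho$ is the unique positive number for which there are real random variables $U,V$ satisfying
\[
\PP(U>t)=\exp\bigl(-\EE(t-V)_+\bigr),\qquad
\PP(V\leq t)=\exp\Bigl(-\rho\,\EE\Bigl(\frac{U+U'}2-t\Bigr)_+\Bigr)\qquad(t\in\R),
\]
with $U'$ an independent copy of $U$.
\end{theorem}

This follows from a central limit theorem for $\chi$ in the critical window (Theorem~\ref{th-clt}). For $r=1$ the game is a deterministic mean payoff game on the complete bipartite digraph, and the constants in that theorem are explicit.

\begin{theorem}\label{th-det}
Let $r=1$ and make Assumption~\ref{as}. If $n\to\infty$ and $(m-n)/\sqrt n\to\tau\in\R$, then $n^{3/2}\chi$ converges in law to a Gaussian variable with mean $-2\tau$ and variance $8$.
\end{theorem}

\subsection{Motivation}
Akian, Gaubert and Guterman~\cite{AGG12} showed that tropical linear feasibility is equivalent to mean payoff games. The correspondence was extended to spectrahedra and stochastic games in~\cite{AGS18,AGS20}. It allows one to solve generic semidefinite feasibility problems over $\K$ by value iteration. The value of the game is then a feasibility margin, and its inverse acts as a condition number~\cite{AGKS18}. In the experiments of~\cite{AGS18}, the slow instances are those near the transition. Theorem~\ref{th-main} locates these instances, and Theorem~\ref{th-clt} shows that their margin is of order $m^{-5/2}$.

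Over the reals, feasibility of random convex programs is well understood when the data have enough symmetry. Wendel~\cite{Wen62} and Cover~\cite{Cov66} obtained exact formulas for linear inequalities and matrix games whose law is invariant under sign changes. Amelunxen, Lotz, McCoy and Tropp~\cite{ALMT14} established sharp thresholds for rotation invariant cone programs. The value of random matrix games was recently studied by Cosson and Massouli\'e~\cite{CM26}. In Problem~\ref{pb-sdp} the signs are prescribed, so neither kind of symmetry is available.

For mean payoff games with random data, running times were analyzed by Allamigeon, Benchimol and Gaubert~\cite{ABG14} and by Loff and Skomra~\cite{LS24}. The one-player analogue of Problem~\ref{pb-game} is the minimum mean cycle problem with random weights, studied by Mathieu and Wilson~\cite{MW13} and by Ding, Sun and Wilson~\cite{DSW}.

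\subsection{Discussion of the method}
We use two facts from the tropical approach to games~\cite{AGG12}. The vectors certifying a bound on the value form a tropical convex cone, and the value has a Collatz--Wielandt characterization~\cite{Nus86}. From the first fact we deduce that the probability that independent tropical constraints have a common solution depends only on the probabilities with which each constraint holds at each point (Theorem~\ref{th-replace}).

The proof exchanges the constraints one at a time, as in Lindeberg's method. The statement is close in spirit to Sellke's construction of epidemics from exponential thresholds~\cite{Sel83}, and to the threshold representations of cascades of Kempe, Kleinberg and Tardos~\cite{KKT03}. Those concern processes which unfold in time, whereas our constraints depend on one another cyclically.

After the exchange, the order $nm^r$ random payments are reduced to $m+n$ exponential variables. The new system has a deterministic limit. For $r=1$, this limit is the cavity equation of the random assignment problem, due to M\'ezard and Parisi~\cite{MP85} and Aldous~\cite{Ald01}. We linearize the limit equation, and obtain certificates of feasibility or infeasibility by solving the Poisson equation of a Markov chain.

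We do not have closed forms for $c$ and $\kappa$, and we do not treat matrices with random off-diagonal signs.

\subsection{An exact formula for Gumbel payments}
There is one law for which both problems can be solved for all $m$ and $n$. From now on, $E_1,\dots,E_m,E'_1,\dots,E'_n$ denote independent exponential variables of mean one.

\begin{theorem}\label{th-gumbel}
Suppose that $m\geq r$ and $\PP(A_{11}>t)=\exp(-e^t)$ for all $t\in\R$. Then $\chi$ has the same law as
\[
\log\frac{E'_1+\dots+E'_n}{E_1+\dots+E_m}\quad\text{if }r=1,\qquad\qquad
\log\frac{E'_1+\dots+E'_n}{\sum_{i<j}\sqrt{E_iE_j}}\quad\text{if }r=2 .
\]
In particular, $p(m,n)=\PP\bigl(\sum_{i<j}\sqrt{E_iE_j}<\sum_kE'_k\bigr)$ for $m\geq2$.
\end{theorem}

Since $\EE\sqrt{E_1}=\sqrt\pi/2$, the threshold for this law is $n\sim\pi m^2/8$. As $c>\pi/8$, the location of the transition depends on the law of the valuations.

\section{Preliminary results}
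\subsection{The dynamic programming operator}
The letter $I$ always ranges over the $N:=\binom mr$ subsets of $[m]$ of cardinality $r$, and $\bar u_I:=r^{-1}\sum_{i\in I}u_i$. The dynamic programming operator of the game is
\[
f_k(x)=\min_I\Bigl(B_{Ik}+\frac1r\sum_{i\in I}\max_{l\in[n]}(x_l-A_{il})\Bigr),\qquad k\in[n].
\]
It is continuous and order preserving, and it commutes with the addition of a constant. Since $f_k(x)-\max_lx_l$ is bounded, Brouwer's theorem applied on $\R^n/\R(1,\dots,1)$ gives $w\in\R^n$ and $\chi\in\R$ such that $f(w)=\chi+w$. Then $f^j(0)=j\chi+O(1)$, and $\chi$ is the value of the game from every initial state.

We need only the following elementary case of the Collatz--Wielandt property.

\begin{lemma}[Compare with~\cite{Nus86,AGG12}]\label{lem-cw}
The value $\chi$ is the largest $\lambda$ such that $\lambda+x\leq f(x)$ for some $x\in(\R\cup\{-\infty\})^n$ that is not identically $-\infty$.
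\end{lemma}
\begin{proof}
The pair $(\chi,w)$ is admissible. Given an admissible pair $(\lambda,x)$, add a constant to $w$ so that $x\leq w$ and $x_k=w_k$ for some $k$. Then $\lambda+x_k\leq f_k(x)\leq f_k(w)=\chi+x_k$.
\end{proof}

In particular, adding a state to $[n]$ cannot decrease $\chi$, since the new coordinate of $x$ may be set to $-\infty$. Also, $\chi>\lambda$ holds if and only if the system
\begin{equation}\label{e-sys}
u_i>\min_{k\in[n]}(A_{ik}+v_k)\quad(i\in[m]),\qquad
v_k>\lambda+\max_I(\bar u_I-B_{Ik})\quad(k\in[n])
\end{equation}
has a solution $(u,v)\in\R^{m+n}$. Indeed, a solution gives $f_k(-v)>\lambda-v_k$ for all $k$. Conversely, if $\chi>\lambda$, take $v=-w$ and take each $u_i$ slightly above $\min_k(A_{ik}+v_k)$.

\subsection{From spectrahedra to games}
The next statement is a special case of the results of~\cite{AGS18}. We give its short proof.

\begin{proposition}\label{prop-sdp}
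For $r=2$, we have $\PP(\chi>0)\leq p(m,n)\leq\PP(\chi\geq0)$.
\end{proposition}
\begin{proof}
Let $\bx\in\K^n_{\geq0}$ be nonzero, with vector of valuations $x$. No cancellation occurs in the entries of $\bQ(\bx)$. Hence $\bQ_{ii}(\bx)$ has valuation $1+\max_l(x_l-A_{il})$, and $\bQ_{ij}(\bx)$ has valuation $1+\max_k(x_k-B_{\{i,j\}k})$.

If $\bQ(\bx)$ is positive semidefinite, the inequalities $\bQ_{ij}(\bx)^2\leq\bQ_{ii}(\bx)\bQ_{jj}(\bx)$ give $x\leq f(x)$, so that $\chi\geq0$. If $\chi>0$, take $\bx_k=\bt^{w_k}$. All the ratios $\bQ_{ij}(\bx)^2/(\bQ_{ii}(\bx)\bQ_{jj}(\bx))$ with $i\neq j$ then have negative valuation. After its diagonal is scaled to one, $\bQ(\bx)$ is strictly diagonally dominant, and so it is positive definite.
\end{proof}

\section{A replacement principle for random tropical constraints}
\subsection{The reduction to exponential thresholds}
\begin{definition}
A \emph{constraint with head} $j\in[d]$ is an open set $C\subset\R^d$, invariant under the addition of constant vectors, such that
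\[
z\in C,\quad z'\leq z,\quad z'_j=z_j\quad\Longrightarrow\quad z'\in C .
\]
A \emph{random constraint} with head $j$ is a random set of this kind such that $\{z\in C\}$ is an event for every $z$.
\end{definition}

A constraint is stable under the entrywise minimum $z\wedge z'$, because this vector lies below both $z$ and $z'$ and has the same $j$th coordinate as one of them. Thus a constraint is a convex cone in the min-plus sense.

\begin{theorem}\label{th-replace}
Let $(C_j)_{j\in[d]}$ and $(C'_j)_{j\in[d]}$ be two families of independent random constraints, where $C_j$ and $C'_j$ have head $j$. If $\PP(z\in C_j)=\PP(z\in C'_j)$ for all $z\in\R^d$ and $j\in[d]$, then
\[
\PP(C_1\cap\dots\cap C_d\neq\emptyset)=\PP(C'_1\cap\dots\cap C'_d\neq\emptyset).
\]
\end{theorem}
\begin{proof}
We may take the two families independent of each other. It then suffices to show that replacing a single $C_j$ by $C'_j$ does not change the probability. Condition on the other constraints, and let $X$ be the set of those $z\in\mathbb Q^d$ with $z_j=0$ which belong to all of them. The full intersection is open and invariant under the addition of constants. So it is nonempty if and only if $C_j$ meets $X$.

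If $z,z'\in X$, then $z\wedge z'\in X$, and
\[
\{z\in C_j\}\cup\{z'\in C_j\}\subset\{z\wedge z'\in C_j\},
\]
because the three vectors have the same $j$th coordinate. The countable family of events $\{z\in C_j\}$, $z\in X$, is therefore directed upwards. The probability of its union is $\sup_{z\in X}\PP(z\in C_j)$, which is read as $0$ if $X$ is empty. This number is the same for $C'_j$.
\end{proof}

Let $R(t):=-\log\PP(A_{11}>t)$. This is a continuous nondecreasing function with values in $[0,\infty]$, and we set $R(-\infty)=0$.

\begin{corollary}\label{cor-exp}
For every $\lambda\in\R$, the probability that $\chi>\lambda$ equals the probability that the system
\begin{equation}\label{e-H}
\sum_{k\in[n]}R(u_i-v_k)>E_i\quad(i\in[m]),\qquad
\sum_IR(\lambda+\bar u_I-v_k)<E'_k\quad(k\in[n])
\end{equation}
has a solution $(u,v)\in\R^{m+n}$.
\end{corollary}
\begin{proof}
In both~\eqref{e-sys} and~\eqref{e-H}, the inequalities define independent random constraints. The head of the inequality of index $i$ is the coordinate $u_i$, and the head of the inequality of index $k$ is $v_k$. At a given point, in both systems, the inequality of index $i$ fails with probability $\exp(-\sum_kR(u_i-v_k))$, and the inequality of index $k$ holds with probability $\exp(-\sum_IR(\lambda+\bar u_I-v_k))$. Apply Theorem~\ref{th-replace}.
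\end{proof}

Infeasibility of~\eqref{e-H} will be certified as follows.

\begin{lemma}\label{lem-cert}
If some $(u',v')\in(\R\cup\{-\infty\})^m\times\R^n$ violates all the $m+n$ inequalities~\eqref{e-H}, then~\eqref{e-H} has no solution in $\R^{m+n}$.
\end{lemma}
\begin{proof}
Suppose that $(u,v)$ is a solution. Add a constant to it so that $(u,v)\geq(u',v')$, with equality in some coordinate. Since $R$ is nondecreasing, the inequality whose head is this coordinate also holds at $(u',v')$. This is a contradiction.
\end{proof}

\subsection{Exact laws}
\begin{proof}[Proof of Theorem~\ref{th-gumbel}]
Here $R(t)=e^t$. After adding a constant to $(u,v)$, we may assume that $\sum_ke^{-v_k}=1$. Then~\eqref{e-H} reads
\[
e^{u_i}>E_i,\qquad e^{-v_k}\,e^\lambda\sum_Ie^{\bar u_I}<E'_k .
\]
Summing over $k$ gives the necessary condition $e^\lambda\sum_I\prod_{i\in I}E_i^{1/r}<\sum_kE'_k$. This condition is also sufficient: take $e^{-v_k}$ proportional to $E'_k$, and $u_i$ slightly above $\log E_i$. Corollary~\ref{cor-exp} now gives the law of $\chi$. This law has no atoms, so the formula for $p(m,n)$ follows from Proposition~\ref{prop-sdp}.
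\end{proof}

\section{The phase transition}
\subsection{The distributional eigenproblem}
Under Assumption~\ref{as}, $nR(t/n)$ is close to $t_+$. Rescale $u$ and $v$ by $n$, put $\lambda=0$ and $N/n=\rho$, and replace the inequalities in~\eqref{e-H} by equalities. This suggests the following problem for the empirical laws of the $u_i$ and of the $v_k$.

We look for $\rho>0$ and real random variables $U,V$. Let $\bar U$ be the mean of $r$ independent copies of $U$, and put
\[
F(t)=\PP(U>t),\qquad \bar F(t)=\PP(\bar U>t),\qquad G(t)=\PP(V\leq t).
\]
We require that
\begin{equation}\label{e-rde}
F=e^{-\Lambda},\quad G=e^{-M},\qquad\text{where}\quad
\Lambda(t)=\int_{-\infty}^tG,\quad M(t)=\rho\int_t^\infty\bar F .
\end{equation}
For $r=2$, these are the equations of Theorem~\ref{th-main}. In any solution, $\Lambda$ and $M$ are finite somewhere, hence everywhere. Thus $F$ and $G$ take their values in $(0,1)$, and
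\begin{equation}\label{e-ode}
F'=-FG,\qquad G'=\rho\bar FG .
\end{equation}
Conversely, \eqref{e-ode} implies~\eqref{e-rde} if $F$ and $G$ are positive.

\begin{example}\label{ex-logistic}
For $r=1$, a solution is given by $\rho=1$ and $G(t)=1-F(t)=e^t/(1+e^t)$. This is the logistic solution of~\cite{MP85,Ald01}.
\end{example}

\begin{proposition}\label{prop-exist}
For $r=2$, the problem~\eqref{e-rde} has a solution, and every solution satisfies $1<\rho<4/\pi$.
\end{proposition}
\begin{proof}
We look for the function $\psi$ such that $\bar F=\psi\circ F$. Let $\mathcal K$ be the set of nondecreasing functions $\psi$ on $(0,1)$ such that $p^2\leq\psi(p)\leq2p$. It is a compact convex subset of $L^1(0,1)$. For $\psi\in\mathcal K$, set
\[
\frac1\rho=\int_0^1\frac{\psi(y)}y\,dy,\qquad
g(p)=\rho\int_p^1\frac{\psi(y)}y\,dy,\qquad
q(p)=\int_p^{1/2}\frac{dy}{y\,g(y)} .
\]
Then $1/2\leq\rho\leq2$ and $(1-p)/4\leq g(p)\leq4(1-p)$. Hence $q$ is a decreasing $C^1$ diffeomorphism from $(0,1)$ onto $\R$. With $\xi,\xi'$ independent and uniform on $(0,1)$, define
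\[
\tilde\psi(p)=\PP\bigl(q(\xi)+q(\xi')>2q(p)\bigr).
\]
This function is continuous and nondecreasing. It belongs to $\mathcal K$, because the event contains $\{\max(\xi,\xi')<p\}$ and is contained in $\{\min(\xi,\xi')<p\}$.

Suppose that $\psi_j\to\psi$ in $\mathcal K$. Since $\psi_j(y)/y\leq2$, the functions $g_j$ converge uniformly to $g$, and so $q_j\to q$ pointwise. As $q(\xi)+q(\xi')$ has no atoms, $\tilde\psi_j\to\tilde\psi$ pointwise and in $L^1$. By Schauder's theorem, there is $\psi\in\mathcal K$ with $\tilde\psi=\psi$.

For this $\psi$, take $U=q(\xi)$, so that $F=q^{-1}$ and $\bar F=\psi\circ F$. The function $G:=g\circ F$ increases from $0$ to $1$. Moreover $F'=-Fg(F)=-FG$ and $G'=g'(F)F'=\rho\bar FG$. This is~\eqref{e-ode}.

Now consider any solution. The variables $\Lambda(U)$ and $M(V)$ are exponential of mean one. Taking $\bar U$ and $V$ independent, we get
\[
1/\rho=\EE M(V)/\rho=\EE(\bar U-V)_+=\EE\Lambda(\bar U).
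\]
Since $\Lambda$ is strictly convex, $\EE\Lambda(\bar U)<\EE\Lambda(U)=1$. Since $M$ is convex, $G$ is log-concave, and by Pr\'ekopa's theorem so is its primitive $\Lambda$. The function $\log\Lambda$ is not affine, as $\Lambda$ grows linearly at $+\infty$, and $U$ has a positive density. Therefore
\[
\EE\Lambda(\bar U)>\EE\sqrt{\Lambda(U)\Lambda(U')}=\pi/4 .\qedhere
\]
\end{proof}

\subsection{The linearized operator}
We fix $r\in\{1,2\}$ and a solution of~\eqref{e-rde}. The letter $C$ denotes constants which may change from line to line, and $t_-=\max(-t,0)$.

The functions $\Lambda$ and $M$ are convex, strictly monotone and Lipschitz. Hence $1+\Lambda(t)$ is bounded above and below by positive multiples of $1+t_+$, and likewise $1+M(t)$ by multiples of $1+t_-$. Choose $\eta>0$ such that
\begin{equation}\label{e-tails}
e^{-\Lambda(t)/8}\leq Ce^{-\eta t_+},\qquad e^{-M(t)/8}\leq Ce^{-\eta t_-},
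\end{equation}
and set $\omega(t)=(1+t_-)e^{-\eta t_+}$. Since $\bar F\leq2F$, we have $\bar F\leq C\omega$ and $M\leq C\omega$. Also $\omega\leq C(1+M)$ and $G\omega\leq Ce^{-\eta|t|}$. Integrating $G'=\rho\bar FG$ gives
\begin{equation}\label{e-GL}
G\leq\rho\Lambda\ \text{ on }\R,\qquad \Lambda\leq CG\ \text{ on }(-\infty,0].
\end{equation}

Define
\[
\begin{array}{lll}
\displaystyle\cM[\varphi](t)=\rho\int_t^\infty\varphi(s)\,ds,& k(t,s)=\mathbf 1_{s>t},&\text{if }r=1,\\[3mm]
\displaystyle\cM[\varphi](t)=\frac\rho2\int_\R\varphi(s)\varphi(2t-s)\,ds,\quad& k(t,s)=F(2t-s),\quad&\text{if }r=2 .
\end{array}
\]
If $\varphi(t)=\PP(X>t)$ for a variable $X$ with values in $\R\cup\{-\infty\}$, and $\bar X$ is the mean of $r$ independent copies of $X$, then $\cM[\varphi](t)=\rho\,\EE(\bar X-t)_+$. In particular $\cM[F]=M$. The derivative of $\cM$ at $F$ is
\[
D\varphi(t)=\rho\int_\R k(t,s)\varphi(s)\,ds .
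\]
More precisely, $\cM[F+\varphi]-M-D\varphi$ equals $0$ if $r=1$, and equals $\cM[\varphi]$ if $r=2$. A direct integration shows that
\begin{equation}\label{e-D}
|\varphi(s)|\leq e^{-\eta s_+}\text{ for all }s\quad\Longrightarrow\quad|D\varphi|+|\cM[\varphi]|\leq C\omega .
\end{equation}

Let $\cE$ be the space of Borel functions $a$ on $\R$ with $\|a\|:=\sup|a|/(1+\Lambda)<\infty$. The linearization of the map $\Lambda\mapsto F\mapsto M\mapsto G\mapsto\Lambda$ defined by~\eqref{e-rde} is the positive operator
\[
\cL a(t)=\int_{-\infty}^tG(y)\,D(aF)(y)\,dy .
\]
Since $FG$ is the density of $U$, we have $D(FG)=\rho\bar F$. Hence $\cL G=G$.

\begin{lemma}\label{lem-L}
The operator $\cL$ is bounded on $\cE$. For every $a\in\cE$, the function $\cL a$ is continuous and has finite limits at $\pm\infty$. There are $\gamma\in(0,1)$ and a positive measure $\mu$ on $\R$, with $\mu(G)=1$ and $\mu(1+\Lambda)<\infty$, such that
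\begin{equation}\label{e-gap}
|\cL^ja-\mu(a)G|\leq C\gamma^j\|a\|\,G\qquad(a\in\cE,\ j\geq2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\|a\|\leq1$. By~\eqref{e-tails} and~\eqref{e-D}, we have $|G\,D(aF)|\leq CG\omega\leq Ce^{-\eta|t|}$. This proves the first two assertions, and gives $|\cL a|\leq Ce^{-\eta t_-}$. Consequently $F\cL a$ is integrable, and $|D(F\cL a)|\leq C$. Hence $|\cL^2a|\leq C\min(\Lambda,1)$, and~\eqref{e-GL} yields
\begin{equation}\label{e-L2}
|\cL^2a|\leq CG .
\end{equation}

The operator $P\varphi=\cL(G\varphi)/G$ is a Markov kernel. The function $k(y,s)$ is nonincreasing in $y$. So, by~\eqref{e-GL}, the density of $P(t,\cdot)$ at $s$ satisfies
\[
\frac{F(s)G(s)}{G(t)}\int_{-\infty}^t\rho\,G(y)k(y,s)\,dy
\ \geq\ F(s)G(s)k(0,s)\,\frac{\rho\Lambda(\min(t,0))}{G(t)}
\ \geq\ G(0)\,F(s)G(s)k(0,s).
\]
The last expression does not depend on $t$, and its integral is $G(0)\bar F(0)>0$. By Doeblin's theorem, $P$ has an invariant probability $\mu_0$, and for some $\gamma\in(0,1)$ we have $\sup|P^j\varphi-\mu_0(\varphi)|\leq2\gamma^j\sup|\varphi|$ for all bounded Borel $\varphi$. Set $\mu(a)=\mu_0(\cL^2a/G)$. This defines a positive measure, and the remaining assertions follow from~\eqref{e-L2}.
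\end{proof}

Call a function $a$ \emph{regular} if it is the sum of a multiple of $\Lambda$ and a $C^1$ function whose derivative has compact support. For a regular $a$ and all small $\eps>0$, the function $\Lambda+\eps a$ is strictly increasing and tends to $+\infty$ at $+\infty$.

\begin{corollary}\label{cor-poisson}
Let $h$ be continuous with finite limits at $\pm\infty$. Suppose that $\mu(h)\neq0$, and let $\iota=\pm1$ be the sign of $\mu(h)$. Then there are $\delta>0$ and a regular function $a$ such that
\[
\iota\,(\cL a+h-a)\geq\delta(1+\Lambda).
\]
\end{corollary}
\begin{proof}
Put $\delta_0=\mu(h)/\mu(1+\Lambda)$ and $h_0=h-\delta_0(1+\Lambda)$, so that $\mu(h_0)=0$. By~\eqref{e-gap}, the series $a_*=\sum_{j\geq0}\cL^jh_0$ converges uniformly, and $\cL a_*+h-a_*=\delta_0(1+\Lambda)$. The function $a_*+\delta_0\Lambda$ is continuous with finite limits at $\pm\infty$. Hence $a_*$ is a uniform limit of regular functions. Since $\cL$ is bounded, any regular $a$ close enough to $a_*$ works with $\delta=|\delta_0|/2$.
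\end{proof}

\subsection{The value in the critical window}
\begin{theorem}\label{th-clt}
Let $r\in\{1,2\}$ and fix a solution of~\eqref{e-rde}. There are constants $\alpha,\sigma>0$, independent of the law of the payments, with the following property. Under Assumption~\ref{as}, if $m\to\infty$ and
\[
\frac Nn=\rho\Bigl(1+\frac{\tau+o(1)}{\sqrt m}\Bigr)
\]
for some $\tau\in\R$, then $n\sqrt m\,\chi$ converges in law to a Gaussian variable with mean $-\alpha\tau$ and variance $\sigma^2$.
\end{theorem}

\begin{proof}
Put $\eps=m^{-1/2}$, fix $\theta\in\R$, and let $\lambda=\theta\eps/n$. By Corollary~\ref{cor-exp}, we must find the limit of the probability that~\eqref{e-H} has a solution. Let $\nu=\lim\sqrt{m/n}$, which equals $\sqrt\rho$ if $r=1$ and $0$ if $r=2$.

\smallskip
\emph{Step 1: the empirical processes.}
For $y\in\R$, set
\[
S(y)=e^{-y_+},\qquad S_m(y)=\frac1m\#\{i\mid E_i>y\},\qquad\beta_m=\sqrt m\,(S_m-S).
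\]
Define $S'_n$ and $\beta'_n$ in the same way from the $E'_k$. (On $S$ and $\beta$, primes do not denote derivatives.) By the Chibisov--O'Reilly theorem, $\beta_m$ converges in law, for the norm $\sup_{y\geq0}e^{y/4}|\cdot|$, to $\beta=W\circ S$, where $W$ is a Brownian bridge. By the almost sure representation theorem, we may therefore construct the samples for all $m$ on one probability space so that, almost surely,
\begin{equation}\label{e-emp}
\sup_{y\geq0}e^{y/4}\bigl(|\beta_m(y)-\beta(y)|+|\beta'_n(y)-\beta'(y)|\bigr)\longrightarrow0,
\end{equation}
where $\beta'$ is an independent copy of $\beta$. See~\cite{SW86} for both theorems. All these processes vanish for $y\leq0$.

From here on, constants may depend on the sample point, but not on $m$. By the H\"older continuity of $W$, both $|\beta(y)|$ and $|\beta'(y)|$ are at most $C\min(y^{1/4},e^{-y/4})$ for $y\geq0$. Also $S_m(y)\leq Ce^{-y/4}$ and $S'_n(y)\leq Ce^{-y/4}$, so all the $E_i$ and $E'_k$ are $O(\log m)$.

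Define
\[
h(t)=\int_{-\infty}^t\bigl(\nu\,\beta'\circ M-G\,D(\beta\circ\Lambda)-\tau GM\bigr)\,dy\;-\;\theta G(t).
\]
The integrand is integrable on $\R$, so $h$ is continuous with finite limits at $\pm\infty$. Let $\Pi(y)=\mu((y,\infty))$. This function is bounded, nonnegative, and positive near $-\infty$. Fubini's theorem gives $\mu(h)=Z-\alpha\tau-\theta$, where
\begin{equation}\label{e-Z}
\alpha=\int_\R\Pi\,GM>0,\qquad
Z=\nu\int_\R\Pi\cdot(\beta'\circ M)-\int_\R\Pi\,G\,D(\beta\circ\Lambda).
\end{equation}
The standard deviations of $\beta'\circ M$ and $\beta\circ\Lambda$ are at most $\sqrt{\min(G,M)}$ and $\sqrt F$ respectively. So the two integrals in $Z$ converge in $L^2$, and they are independent centered Gaussian variables. The second one has positive variance, because the covariance of $\beta$ is positive on $(0,\infty)^2$. Thus $Z$ is a centered Gaussian variable with variance $\sigma^2\in(0,\infty)$.

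We shall show that almost surely, for all large $m$, the system~\eqref{e-H} has a solution if $\mu(h)>0$ and has none if $\mu(h)<0$. This gives $\PP(n\sqrt m\,\chi>\theta)\to\PP(Z-\alpha\tau>\theta)$, which is the theorem.

\smallskip
\emph{Step 2: construction of $u$.}
Fix a sample point at which the above properties hold and $\mu(h)\neq0$. Take $\iota$, $\delta$ and $a$ from Corollary~\ref{cor-poisson}, and set $\tilde\Lambda=\Lambda+\eps a$. For large $m$, the function $\tilde\Lambda$ is strictly increasing and $\tilde\Lambda\geq\Lambda/2-1$. Define $u_i$ by $\tilde\Lambda(u_i)=E_i$ if $E_i>\inf\tilde\Lambda$, and by $u_i=-\infty$ otherwise. Then $\max_iu_i\leq C\log m$, and
\[
F_u(t):=\frac1m\#\{i\mid u_i>t\}=S_m(\tilde\Lambda(t)).
\]
Consider
\[
\varphi_m:=\frac{F_u-F}\eps=\beta_m\circ\tilde\Lambda+\frac{S\circ\tilde\Lambda-S\circ\Lambda}\eps .
\]
By~\eqref{e-emp}, and since $\Lambda>0$, the functions $\varphi_m$ converge pointwise to $\varphi:=\beta\circ\Lambda-aF$. They also satisfy $|\varphi_m|\leq Ce^{-\Lambda/8}\leq Ce^{-\eta t_+}$.

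\smallskip
\emph{Step 3: construction of $v$.}
Let $\zeta=(\log m)^2/n$, which is $o(\eps)$, and set
\[
\hat M(t)=\frac{1+\iota\zeta}n\sum_I(\theta\eps+\bar u_I-t)_+ .
\]
If $r=1$, then $\rho N^{-1}\sum_I(\bar u_I-t)_+=\cM[F_u](t)$. If $r=2$, the two sides differ only because $\cM[F_u]$ includes the pairs $i=j$ in its average. By convexity, the difference is at most $Cm^{-1}\int_t^\infty F_u\leq C\eps^2\omega(t)$. Using~\eqref{e-D}, we obtain in both cases
\[
\hat M(t)=\bigl(1+\tau\eps+o(\eps)\bigr)\bigl(M+\eps D\varphi_m\bigr)(t-\theta\eps)+O(\eps^2\omega(t)),
\]
uniformly in $t$. Recall that $M'=-\rho\bar F$. By~\eqref{e-D} and dominated convergence,
\begin{equation}\label{e-Mhat}
|\hat M-M|\leq C\eps\,\omega,\qquad
\frac{\hat M-M}\eps\longrightarrow b:=\tau M+\theta\rho\bar F+D\varphi\quad\text{pointwise}.
\end{equation}
In particular $\hat M\geq M/2-1$ for large $m$.

The function $\hat M$ is continuous, tends to $+\infty$ at $-\infty$, vanishes for large $t$, and is strictly decreasing where it is positive. So there is a unique $v_k\in\R$ with $\hat M(v_k)=E'_k$. We have $\min_kv_k\geq-C\log m$, and
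\[
G_v(t):=\frac1n\#\{k\mid v_k<t\}=S'_n(\hat M(t)).
\]
Hence
\[
\frac{G_v-G}\eps=\sqrt{\frac mn}\;\beta'_n\circ\hat M+\frac{e^{-\hat M}-e^{-M}}\eps .
\]
By~\eqref{e-Mhat}, the second term converges pointwise to $-Gb$, and it is dominated by the integrable function $C\omega e^{-M/2}$. The first term converges pointwise to $\nu\,\beta'\circ M$. On $(-\infty,0]$ it is dominated by the integrable function $Ce^{-M/8}$. On $[0,\infty)$ it converges uniformly, because $\hat M\to M$ uniformly there.

Now let $\Lambda_v(t):=n^{-1}\sum_k(t-v_k)_+=\int_{-\infty}^tG_v$. Since $1+t_+\leq C(1+\Lambda(t))$, the preceding estimates show that $(\Lambda_v-\Lambda)/\eps$ converges in $\cE$ to the function
\[
t\mapsto\int_{-\infty}^t\bigl(\nu\,\beta'\circ M-Gb\bigr)=\cL a(t)+h(t).
\]
Here we used $\rho\bar FG=G'$. By the choice of $a$, for all large $m$,
\begin{equation}\label{e-slack}
\iota\,(\Lambda_v-\tilde\Lambda)\geq\frac{\delta\eps}2(1+\Lambda)\quad\text{and}\quad\Lambda_v\leq2(1+\Lambda)\qquad\text{on }\R .
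\end{equation}

\smallskip
\emph{Step 4: the certificate.}
We evaluate~\eqref{e-H} at $(u/n,v/n)$. All the arguments of $R$ are at most $C(\log m)/n$. On this range, Assumption~\ref{as} gives $R(t)=t_+(1+O(n^{-1}\log m))=t_+(1+o(\zeta))$. Therefore, uniformly in $i$ and $k$,
\[
\sum_IR\Bigl(\lambda+\frac{\bar u_I-v_k}n\Bigr)=\frac{1+o(\zeta)}{1+\iota\zeta}\,E'_k,\qquad
\sum_kR\Bigl(\frac{u_i-v_k}n\Bigr)=(1+o(\eps))\,\Lambda_v(u_i).
\]
For large $m$, the first sum is less than $E'_k$ if $\iota=1$, and greater than $E'_k$ if $\iota=-1$. When $u_i$ is finite, \eqref{e-slack} shows that the second sum is greater than $\tilde\Lambda(u_i)=E_i$ if $\iota=1$, and less than $E_i$ if $\iota=-1$.

Suppose that $\iota=1$. As $\Lambda_v$ vanishes near $-\infty$, \eqref{e-slack} forces $\inf\tilde\Lambda<0$. So all the $u_i$ are finite, and $(u/n,v/n)$ solves~\eqref{e-H}.

Suppose that $\iota=-1$. If $u_i=-\infty$, the second sum is $0<E_i$. So $(u/n,v/n)$ violates all the inequalities, and Lemma~\ref{lem-cert} shows that~\eqref{e-H} has no solution.
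\end{proof}

\subsection{Consequences for spectrahedra and for deterministic games}
\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $r=2$. Take a solution of~\eqref{e-rde}, and put $c=1/(2\rho)$ and $\kappa=c\sigma/\alpha$. By Proposition~\ref{prop-exist}, such a solution exists and $\pi/8<c<1/2$.

For $s\in\R$ and $n=\lfloor cm^2+sm^{3/2}\rfloor$, Theorem~\ref{th-clt} applies with $\tau=-s/c$. Hence both $\PP(\chi>0)$ and $\PP(\chi\geq0)$ converge to $\Phi(s/\kappa)$. For fixed $m$, these probabilities are nondecreasing in $n$, by Lemma~\ref{lem-cw}. The limit is a continuous distribution function, so the convergence is uniform in $n$. Proposition~\ref{prop-sdp} transfers it to $p(m,n)$.

This argument applies to every solution of~\eqref{e-rde}, and the numbers $p(m,n)$ determine $c$. Therefore $\rho$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-det}]
Use the solution of Example~\ref{ex-logistic}, for which $\rho=\nu=1$ and $FG=G'=-F'$. The bounded functional $\ell(a)=2\int aFG$ on $\cE$ satisfies $\ell(G)=1$. Two applications of Fubini's theorem give
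\[
\ell(\cL a)=2\int FG\,D(aF)=2\int G\,aF=\ell(a).
\]
Applying $\ell$ to~\eqref{e-gap} and letting $j\to\infty$, we get $\mu=\ell$. Thus $\Pi=2F$.

Now~\eqref{e-Z} gives $\alpha=2\int G'M=2\,\EE M(V)=2$. Since $M'=-F$ and $\Lambda'=G$, it also gives
\[
Z=2\int_\R F\cdot(\beta'\circ M)-2\int_\R G\cdot(\beta\circ\Lambda)=2\int_0^\infty\beta'(y)\,dy-2\int_0^\infty\beta(y)\,dy .
\]
The process $\beta$ has the same covariance as $y\mapsto\mathbf 1_{E_1>y}$. So each of the last two integrals has variance $\operatorname{Var}E_1=1$, and $\sigma^2=8$. The result follows from Theorem~\ref{th-clt}.
\end{proof}

\begin{remark}
For $r=2$ we have $\nu=0$, so the variables $E'_k$ do not contribute to $Z$. In the system~\eqref{e-H}, the fluctuations of the threshold come from the $m$ constraints attached to the diagonal entries. This is why the window has width $m^{3/2}$, which is of order $n^{3/4}$ rather than $\sqrt n$.
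\end{remark}

\begin{thebibliography}{ALMT14}
\bibitem[ABG14]{ABG14} X.~Allamigeon, P.~Benchimol, and S.~Gaubert. The tropical shadow-vertex algorithm solves mean payoff games in polynomial time on average. In \emph{Proceedings of ICALP}, 2014.
\bibitem[AGG12]{AGG12} M.~Akian, S.~Gaubert, and A.~Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.}, 22, 2012.
\bibitem[AGKS18]{AGKS18} X.~Allamigeon, S.~Gaubert, R.~D. Katz, and M.~Skomra. Condition numbers of stochastic mean payoff games and what they say about nonarchimedean semidefinite programming. arXiv:1802.07712.
\bibitem[AGS18]{AGS18} X.~Allamigeon, S.~Gaubert, and M.~Skomra. Solving generic nonarchimedean semidefinite programs using stochastic game algorithms. \emph{J. Symbolic Comput.}, 85:25--54, 2018. arXiv:1603.06916.
\bibitem[AGS20]{AGS20} X.~Allamigeon, S.~Gaubert, and M.~Skomra. Tropical spectrahedra. \emph{Discrete Comput. Geom.}, 63, 2020.
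\bibitem[Ald01]{Ald01} D.~Aldous. The $\zeta(2)$ limit in the random assignment problem. \emph{Random Structures Algorithms}, 18, 2001.
\bibitem[ALMT14]{ALMT14} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference}, 3, 2014.
\bibitem[CM26]{CM26} R.~Cosson and L.~Massouli\'e. The value of random zero-sum games. arXiv:2601.07759.
\bibitem[Cov66]{Cov66} T.~M. Cover. The probability that a random game is unfair. \emph{Ann. Math. Statist.}, 37, 1966.
\bibitem[DSW15]{DSW} J.~Ding, N.~Sun, and D.~B. Wilson. Supercritical minimum mean-weight cycles. arXiv:1504.00918.
\bibitem[KKT03]{KKT03} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{Proceedings of KDD}, 2003.
\bibitem[LS24]{LS24} B.~Loff and M.~Skomra. Smoothed analysis of deterministic discounted and mean-payoff games. In \emph{Proceedings of ICALP}, 2024.
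\bibitem[MP85]{MP85} M.~M\'ezard and G.~Parisi. Replicas and optimization. \emph{J. Physique Lett.}, 46, 1985.
\bibitem[MW13]{MW13} C.~Mathieu and D.~B. Wilson. The min mean-weight cycle in a random network. \emph{Combin. Probab. Comput.}, 22, 2013.
\bibitem[Nus86]{Nus86} R.~D. Nussbaum. Convexity and log convexity for the spectral radius. \emph{Linear Algebra Appl.}, 73, 1986.
\bibitem[Sel83]{Sel83} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20, 1983.
\bibitem[SW86]{SW86} G.~R. Shorack and J.~A. Wellner. \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.
\bibitem[Wen62]{Wen62} J.~G. Wendel. A problem in geometric probability. \emph{Math. Scand.}, 11, 1962.
\end{thebibliography}
\end{document}
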